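\documentclass[12pt,onecolumn,journal]{IEEEtran}
\usepackage{amssymb,amsmath,bm}
\newtheorem{problem}{Problem}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{remark}{Remark}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title{Sum-Rate Equivalence of Multi-Code CDMA and Restricted FDMA: A Direct Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In this paper, a short proof is given of the theorem of Yun and Cho that a
multi-code CDMA system with limited numbers of codes has the same maximum sum
rate as an FDMA system with limited user bandwidths, together with their formula
for this rate. The eigenvectors of the Gram matrix of any CDMA system define a
feasible bandwidth allocation, which is at least as good by Jensen's inequality.
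Conversely, the best allocation is realized by a projection matrix, which is
built by merging two diagonal entries at a time. Neither the sum capacity of
single-code CDMA nor majorization theory is used. The case of equality
identifies all optimal systems.
\end{abstract}

\section{Introduction}

\IEEEPARstart{C}{ode-division} multiple-access (CDMA) lets the signals of
different users overlap, whereas frequency- and time-division multiple-access
(FDMA and TDMA) keep them apart. Nevertheless, limiting the number of codes of
each user costs exactly as much sum rate as limiting its bandwidth or its duty
cycle. The contribution of this paper is a direct and self-contained proof of
this fact.

In \cite{RM}, the best signature sequences are found for equal-power users with
one code each. In \cite{VA}, arbitrary powers are allowed. Certain strong users,
called oversized, then receive orthogonal sequences, and the others load the
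remaining dimensions evenly. The proof describes the attainable spectra by the
Schur--Horn theorem and finds the least of them in the majorization order.
Further constructions of these sequences are given in \cite{TDH} and \cite{Sun},
general convex functions of the spectrum are treated by majorization in
\cite{MR}, and symbol asynchronism is shown to cause no loss in \cite{LUE}.

In \cite{YC}, Yun and Cho solve the multi-code problem. Following \cite{Guess},
they regard every data stream as a virtual single-code user. They solve an FDMA
problem, observe that its value matches the formula of \cite{VA}, substitute the
one problem for the other, exchange two maximizations, and regroup the virtual
users. This reduction can be shortened, since an equal split of a user's power
is majorized by every other split. However, the shortened argument still rests
on the single-code theorem, and it still obtains the equivalence by comparing
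the answers to two separately solved problems.

In this paper, we compare the systems themselves. Every CDMA system, optimal or
not, is converted into an FDMA system whose sum rate is no smaller. Hence the
only optimization left is a scalar one, and a tangent-line bound solves it. Its
solution is converted back into a CDMA system by an induction of a few lines.
Only the spectral theorem and the concavity of scalar functions are needed. The
sum-capacity formula of \cite{VA} comes out as a special case.

The ingredients have precedents. Averaging over squared eigenvector entries is
the classical device behind Schur's inequalities for the diagonal of a matrix,
and a related use of Jensen's inequality appears in \cite[Sec.~4]{CC}. Our
bandwidths are sums of what statisticians call leverage scores. The existence of
a projection with a prescribed diagonal is classical \cite{Horn}, \cite{Kad}.
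Our proof of it combines passage to the complementary projection, used for
example in \cite{BJ} and \cite{CFMWZ}, with the sharing of one sequence by
several streams, as in \cite{Sun}. An induction that merges diagonal entries is
used for idempotents in \cite[Sec.~5]{GKLNT}. The FDMA solution and the
classification of users are due to \cite{YC}. What we add is the direct
conversion of CDMA into FDMA and the short proof that it makes possible.

Section~\ref{sec:model} states the problem, and Section~\ref{sec:fdma} solves
its FDMA counterpart. Section~\ref{sec:cdma} proves the equivalence and then
draws its consequences. Section~\ref{sec:disc} contains an example and a
comparison of proofs, and Section~\ref{sec:con} concludes.

\section{Signal Model and Problem Formulation}\label{sec:model}

Consider $K$ symbol-synchronous users and a processing gain $N$. The $k$th user
has power $p_k>0$ and may use up to $\bar n_k\ge1$ codes. The receiver observes
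\[
\bm y=\sum_{k=1}^K S_k\bm d_k+\bm w,\qquad \bm w\sim\mathcal N(0,\sigma^2I_N),
\]
where the columns of the real $N$-by-$\bar n_k$ matrix $S_k$ are the signature
sequences of the $k$th user. The data vectors $\bm d_k$ are independent,
zero-mean, and Gaussian, with arbitrary positive semi-definite correlation
matrices $P_k$. Put $S=[S_1,\dots,S_K]$ and $P=\diag(P_1,\dots,P_K)$. With
logarithms to base $2$, the maximum sum rate
$\mathcal C_{\rm CDMA}(\underline p,\underline{\bar n},N,\sigma^2)$ is the value
of the following problem.

\begin{problem}\label{prob:cdma}
Over all $P$ and $S$, maximize
\[
\frac1{2N}\log\det\Big(I_N+\frac1{\sigma^2}SPS^T\Big)
\quad\text{subject to}\quad \tr(S_kP_kS_k^T)=Np_k,\ \forall k.
\]
\end{problem}

Let $q_k\triangleq Np_k/\sigma^2$ and $M\triangleq\sum_k\bar n_k$. Let
$J_k\subseteq\{1,\dots,M\}$ index the $\bar n_k$ columns of $S$ that belong to
the $k$th user.

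\begin{definition}
An $M$-by-$M$ positive semi-definite matrix $G$ is a feasible Gram matrix if its
rank is at most $N$ and $\sum_{j\in J_k}G_{jj}=q_k$ for all $k$.
\end{definition}

If $(P,S)$ is feasible and $H=SP^{1/2}/\sigma$, then $G=H^TH$ is a feasible Gram
matrix, and $\det(I_N+HH^T)=\det(I_M+G)$. Conversely, a feasible Gram matrix
factors as $H^TH$ with $H$ of size $N$-by-$M$. Scaling the columns of $H$ gives
$H=SP^{1/2}/\sigma$ with sequences of squared norm $N$ and a diagonal $P$, where
$P_{jj}=\sigma^2G_{jj}/N$. Thus,
\begin{equation}\label{eq:gram}
2N\,\mathcal C_{\rm CDMA}=\max_{G\text{ feasible}}\ \log\det(I_M+G).
\end{equation}

\section{Maximum Sum Rates of FDMA and TDMA Systems}\label{sec:fdma}

In this section, we solve the scalar problem to which (\ref{eq:gram}) will be
reduced.

\subsection{Problem Formulation}

The maximum sum rate
$\mathcal C_{\rm FDMA}(\underline p,\underline{\bar w},w_{\rm tot},N_0)$ of a
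restricted FDMA system is the maximum of $\sum_kw_k\log(1+p_k/(N_0w_k))$ over
bandwidths $0\le w_k\le\bar w_k$ with $\sum_kw_k\le w_{\rm tot}$. A term with
$w_k=0$ is read as its limit, zero. We take $\bar w_k=\bar n_k/(2N)$,
$w_{\rm tot}=1/2$, and $N_0=2\sigma^2$, and measure bandwidth in dimensions by
putting $x_k=2Nw_k$. Then $2N\,\mathcal C_{\rm FDMA}$ is the value of the
following problem.

\begin{problem}\label{prob:fdma}
Over all $x=(x_k)_k$, maximize
\[
F(x)\triangleq\sum_{k=1}^Kx_k\log\Big(1+\frac{q_k}{x_k}\Big)
\quad\text{subject to}\quad 0\le x_k\le\bar n_k,\ \forall k,\quad
\sum_{k=1}^Kx_k\le N.
\]
\end{problem}

If $x_k/N$ is read as a duty cycle, this is also the problem for a TDMA system
with duty-cycle limits $\bar n_k/N$. So TDMA needs no separate treatment.

\subsection{Optimal Solution}

Let $\rho_k\triangleq q_k/\bar n_k$, and number the users so that
$\rho_1\ge\dots\ge\rho_K$. For $0\le k\le K$, put
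\[
D_k\triangleq N-\sum_{k'\le k}\bar n_{k'},\qquad
Q_k\triangleq\sum_{k'>k}q_{k'}.
\]

\begin{definition}[\cite{YC}]
The $k$th user is oversized, critically-sized, or undersized according as
$\hat n_k\triangleq D_{k-1}q_k/Q_{k-1}$ is greater than, equal to, or less than
$\bar n_k$. The number of oversized users is $K_1$, and the number of users that
are not undersized is $K_2$.
\end{definition}

From now on, $L$ is any integer with $K_1\le L\le K_2$.

\begin{proposition}\label{prop:fdma}
We have $D_L\ge0$, with $D_L>0$ if $L<K$. Let $\lambda=Q_L/D_L$ if $L<K$, and
$\lambda=0$ if $L=K$. The unique solution to Problem~\ref{prob:fdma} is
$x_k^*=\bar n_k$ for $k\le L$ and $x_k^*=q_k/\lambda$ for $k>L$. Its value is
\begin{equation}\label{eq:value}
F(x^*)=\sum_{k\le L}\bar n_k\log(1+\rho_k)+D_L\log(1+\lambda).
\end{equation}
\end{proposition}

\begin{IEEEproof}
The difference $\hat n_k-\bar n_k$ is $q_k/Q_{k-1}$ times
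\[
\delta_k\triangleq D_{k-1}-\frac{Q_{k-1}}{\rho_k}=D_k-\frac{Q_k}{\rho_k}.
\]
Since $\delta_{k+1}=D_k-Q_k/\rho_{k+1}\le\delta_k$, the choice of $L$ gives
$\delta_L\ge0$ if $L>0$ and $\delta_{L+1}\le0$ if $L<K$. These two inequalities
read $D_L\ge Q_L/\rho_L$ and $D_L\le Q_L/\rho_{L+1}$. Together with $D_0=N$,
they prove the claim about $D_L$, and they show that $\rho_k\ge\lambda$ for
$k\le L$ and $\rho_k\le\lambda$ for $k>L$. Hence $x^*$ is feasible, and
$\sum_kx_k^*=N$ unless $\lambda=0$. Substitution gives (\ref{eq:value}).

The $k$th term of $F$ has derivative $\varphi(q_k/x_k)$, where
$\varphi(t)=\log(1+t)-t\log e/(1+t)$. We have $\varphi(0)=0$ and
$\varphi'(t)=t\log e/(1+t)^2>0$ for $t>0$, so each term is strictly concave.
Thus, for every feasible $x\ne x^*$,
\[
F(x)-F(x^*)<\sum_k\varphi\Big(\frac{q_k}{x_k^*}\Big)(x_k-x_k^*)
\le\varphi(\lambda)\sum_k(x_k-x_k^*)\le0.
\]
The middle step holds term by term: if $k>L$, then $q_k/x_k^*=\lambda$, and if
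$k\le L$, then $q_k/x_k^*\ge\lambda$ and $x_k-x_k^*\le0$.
\end{IEEEproof}

\section{Maximum Sum Rate of Multi-Code CDMA Systems}\label{sec:cdma}

In this section, one lemma is proved for each direction of the equivalence.

\subsection{Bandwidth Allocation of an Arbitrary CDMA System}

Think of each positive eigenvalue of $G$ as the power in a band of unit width.
We divide that band among the users according to the squared entries of the
eigenvector.

\begin{lemma}\label{lem:upper}
For every feasible Gram matrix $G$, there is a feasible point $x$ of
Problem~\ref{prob:fdma} such that $\log\det(I_M+G)\le F(x)$.
\end{lemma}

\begin{IEEEproof}
Write $G=\sum_{i=1}^r\mu_iu_iu_i^T$ with $r\le N$, $\mu_i>0$, and orthonormal
vectors $u_i=(u_{ij})_j$. Define
\[
c_{ki}\triangleq\sum_{j\in J_k}u_{ij}^2,\qquad x_k\triangleq\sum_{i=1}^rc_{ki}.
\]
Since $\sum_kc_{ki}=\|u_i\|^2=1$, we have $\sum_kx_k=r\le N$. Since
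orthonormality gives $\sum_iu_{ij}^2\le1$ for each $j$, we have
$x_k\le\bar n_k$. Moreover, $\sum_ic_{ki}\mu_i=\sum_{j\in J_k}G_{jj}=q_k$, so
that $x_k>0$. Jensen's inequality with the weights $(c_{ki}/x_k)_i$ now gives
\begin{equation}\label{eq:jensen}
\log\det(I_M+G)=\sum_k\sum_ic_{ki}\log(1+\mu_i)
\le\sum_kx_k\log\Big(1+\frac{q_k}{x_k}\Big).
\end{equation}
\end{IEEEproof}

\subsection{Projection with a Prescribed Diagonal}

By a projection, we mean a real symmetric matrix $\Pi$ with $\Pi^2=\Pi$. Its
eigenvalues are $0$ or $1$, so its rank equals its trace.

\begin{lemma}\label{lem:proj}
Any numbers $a_1,\dots,a_m\in[0,1]$ with an integer sum form the diagonal of a
projection.
\end{lemma}

\begin{IEEEproof}
We use induction on $m$. If $m=1$, then $a_1\in\{0,1\}$ is itself a projection.
Let $m\ge2$. Since $I_m-\Pi$ is a projection whenever $\Pi$ is, we may replace
every $a_j$ by $1-a_j$ if necessary, and so assume that $b=a_1+a_2\le1$. By
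induction, some projection $\Pi'$ has the diagonal $(b,a_3,\dots,a_m)$. Choose a
unit column vector $z\in\mathbb R^2$ with $bz_1^2=a_1$ and $bz_2^2=a_2$, and let
\[
V=\begin{bmatrix}z&0\\0&I_{m-2}\end{bmatrix}.
\]
Then $V^TV=I_{m-1}$, so $V\Pi'V^T$ is a projection, and its diagonal is
$(a_1,\dots,a_m)$.
\end{IEEEproof}

\subsection{Equivalence Result}

The following is the main theorem of \cite{YC}, numbered Theorem~1 there. No
condition is placed on the system loading.

\begin{theorem}\label{thm:main}
For $L=K_1$, for $L=K_2$, and for every integer $L$ between them,
\begin{align*}
&\mathcal C_{\rm CDMA}(\underline p,\underline{\bar n},N,\sigma^2)
=\mathcal C_{\rm FDMA}\Big(\underline p,\frac{\underline{\bar n}}{2N},
\frac12,2\sigma^2\Big)\\
&\quad=\sum_{k\le L}\frac{\bar n_k}{2N}
\log\Big(1+\frac{Np_k}{\sigma^2\bar n_k}\Big)
+\frac{N-\sum_{k\le L}\bar n_k}{2N}
\log\Bigg(1+\frac{N\sum_{k>L}p_k}
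{\sigma^2\big(N-\sum_{k\le L}\bar n_k\big)}\Bigg),
\end{align*}
where the last term is zero if $L=K$.
\end{theorem}

\begin{IEEEproof}
By Proposition~\ref{prop:fdma}, the last two expressions equal $F(x^*)/(2N)$. By
(\ref{eq:gram}) and Lemma~\ref{lem:upper},
$\mathcal C_{\rm CDMA}\le F(x^*)/(2N)$. It remains to attain this bound.

If $L<K$, put $a_j=x_k^*/\bar n_k\in[0,1]$ for $j\in J_k$ and $k>L$. These
numbers add up to the integer $D_L$, so by Lemma~\ref{lem:proj} they form the
diagonal of a projection $\Pi$ of rank $D_L$. Let
\begin{equation}\label{eq:opt}
G=\diag\big(\rho_1I_{\bar n_1},\dots,\rho_LI_{\bar n_L},\lambda\Pi\big),
\end{equation}
with the last block omitted if $L=K$. The rank of $G$ is at most
$\sum_{k\le L}\bar n_k+D_L=N$. Its diagonal entries over $J_k$ add up to
$\rho_k\bar n_k=q_k$ for $k\le L$, and to $\lambda x_k^*=q_k$ for $k>L$. Hence
$G$ is feasible. Reading off its eigenvalues shows that $\log\det(I_M+G)$ is the
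right side of (\ref{eq:value}).
\end{IEEEproof}

\subsection{Optimal Systems and Their Properties}

The proof of the equivalence is now complete. The properties of optimal systems
found in \cite{YC} follow from the case of equality in (\ref{eq:jensen}).

\begin{proposition}\label{prop:all}
The optimal Gram matrices are exactly the matrices (\ref{eq:opt}) in which $\Pi$
is a projection, indexed by $\bigcup_{k>L}J_k$, with
$\sum_{j\in J_k}\Pi_{jj}=x_k^*$ for all $k>L$.
\end{proposition}

\begin{IEEEproof}
The proof of Theorem~\ref{thm:main} applies to every such $\Pi$. Conversely, let
$G$ be optimal. In the proof of Lemma~\ref{lem:upper}, we must then have $x=x^*$
and equality in (\ref{eq:jensen}) for each $k$. By the strict concavity of the
logarithm, $\mu_i=q_k/x_k^*$ whenever $c_{ki}>0$. Thus, for $j\in J_k$, the
$j$th row of $G$ is $q_k/x_k^*$ times the $j$th row of the projection
$R=\sum_iu_iu_i^T$. Also, $\sum_{j\in J_k}R_{jj}=x_k^*$, which forces $R_{jj}=1$
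for $j\in J_k$ and $k\le L$. Finally, $R^2=R$ gives
\begin{equation}\label{eq:row}
\sum_{j'\ne j}R_{jj'}^2=R_{jj}(1-R_{jj}).
\end{equation}
Hence $R=\diag(I,\Pi)$, and $G$ has the stated form.
\end{IEEEproof}

\begin{remark}\label{rem:codes}
Let $P$ be diagonal and let the sequences have squared norm $N$. The optimal
power distributions are exactly $P_{jj}=p_ka_j/x_k^*$ for $j\in J_k$, where
$a_j\in[0,1]$ and $\sum_{j\in J_k}a_j=x_k^*$. In an optimal system, the $k$th
user has at least $\lceil x_k^*\rceil$ active sequences, and at most
$\lfloor x_k^*\rfloor$ of them are orthogonal to all other active sequences. One
system attains both bounds for all users.
\end{remark}

\begin{IEEEproof}
The first claim follows from Proposition~\ref{prop:all} and
Lemma~\ref{lem:proj}, with $a_j=R_{jj}$. Stream $j$ is active if and only if
$a_j>0$. By (\ref{eq:row}), an active stream is orthogonal to all other active
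streams if and only if $a_j=1$. This gives the bounds. They are attained when at
most one $a_j$ in each $J_k$ is fractional.
\end{IEEEproof}

\begin{remark}
The maximum sum rate is at most the sum capacity
$\frac12\log(1+\sum_kp_k/\sigma^2)$ of the multiple-access channel, with
equality if and only if $K_1=0$.
\end{remark}

\begin{IEEEproof}
The $N$ eigenvalues of $HH^T$ add up to $Q_0$. So Jensen's inequality gives the
bound, with equality only if all of them equal $Q_0/N$. If $K_1>0$, then
$\delta_1>0$, so the optimal matrix (\ref{eq:opt}) has the eigenvalue
$\rho_1>Q_0/N$. If $K_1=0$, take $L=0$ in Theorem~\ref{thm:main}.
\end{IEEEproof}

\section{Numerical Example and Discussions}\label{sec:disc}

\subsection{A Five-User System}

Take the example of \cite{YC} with $N=8$, $\underline p=[30,15,10,7,3]$, and
$\bar n_k=2$ for all $k$. Here $(\delta_k)_k=(11/3,\,4/3,\,0,\,-6/7,\,-2)$, so
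$K_1=2$, $K_2=3$, and $x^*=(2,2,2,1.4,0.6)$. With $L=3$, we may use
$\Pi=\diag(1,zz^T,0)$, where $z=[\sqrt{0.4},\sqrt{0.6}\,]^T$. The first three
users then have two orthogonal sequences each. The fourth sends power $5$ on a
seventh orthogonal sequence and power $2$ on an eighth, which it shares with the
fifth user.

\subsection{Comparison to Earlier Proofs}

The proof in \cite{YC}, with or without the equal-split shortcut, consists of
the FDMA solution, the single-code upper bound, the single-code construction,
and a reduction of the multi-code problem to these three. The second and third
parts are imported from \cite{VA}.

Lemma~\ref{lem:upper} replaces both the single-code upper bound and the
reduction. It involves no ordering of streams or eigenvalues, no oversized
virtual users, and no cases according to the loading. Correlated data symbols
are covered at no extra cost. The lemma also shows why the code limit becomes a
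bandwidth limit: each code contributes one diagonal entry of a projection, and
hence at most one dimension.

Lemma~\ref{lem:proj} replaces Horn's theorem, from which it is often deduced
\cite[Theorem~3.1]{BJ}. The induction for Horn's theorem must preserve a chain
of partial-sum inequalities. Here it is enough to keep the entries in $[0,1]$
and their sum an integer, and any two entries can be merged after taking
complements if needed.

\section{Conclusions}\label{sec:con}

We have proved the equivalence theorem of Yun and Cho for all power profiles,
code limits, and processing gains. One application of Jensen's inequality turns
any multi-code CDMA system into a restricted FDMA system that is no worse, and
one projection turns the best FDMA system into a CDMA system of equal sum rate.
The optimal powers, sequences, and numbers of codes follow from the same two
steps.

\end{document}
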